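# The Capacity-Distortion Function of Bistatic Integrated Sensing and Communication Is Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bistatic integrated sensing and communication (ISAC), the sensing receiver estimates the channel state without knowing the transmitted message. Jiao et al. expressed the capacity-distortion function of this model as a multi-letter limit and proved that superposition coding attains it on degraded channels. We show that no computable formula extends this result to all channels. Even for finite memoryless channels with rational transition probabilities, a uniform state and Hamming distortion, no algorithm approximates the capacity-distortion function within any fixed number of bits. Consequently, every single-letter or finite-letter formula with computable cardinality bounds errs by arbitrarily many bits on some channel. The proof combines the undecidability theorem for subgroup tests with a new converse, which shows that on certain channels every nearly optimal code has the structure of a repetition code. We also give an elementary example in which a two-letter code strictly outperforms superposition coding.

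## I. Introduction

ISAC uses one signal both to carry a message and to probe the environment. When the estimator is located at the transmitter, it knows the channel input, and the tradeoff between rate and distortion has a single-letter solution [2]. In the bistatic model of Jiao et al. [1], the sensing receiver (SenRx) knows the codebook but not the message sent to the communication receiver (ComRx). They derived a multi-letter expression for the capacity-distortion function $C(D)$ and a single-letter lower bound based on superposition coding. They proved that this bound is exact when the SenRx channel is degraded with respect to the ComRx channel.

Related work falls into two groups.

- The first group enlarges the class of solved bistatic channels. Chen et al. [3] treated logarithmic loss under either degradation order. Peng et al. [4] treated vector Gaussian channels and products of components degraded in different directions. Superposition coding is optimal in all these cases.
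- The second group gives negative results for other models. Marton's inner bound for the broadcast channel is not tight [5]. Capacity is uncomputable for channels with memory [6], which excludes certain finite-letter formulas for them [7]. Exact solvability of network coding problems is undecidable [8].

This leaves two questions. Is superposition coding optimal for every bistatic channel? If not, does another single-letter formula give $C(D)$? We answer both in the negative. Our main contributions are as follows.

- We prove that no algorithm approximates $C(D)$ within any fixed additive error. To our knowledge, this is the first such result for a classical memoryless channel under the vanishing-error criterion.
- We prove a converse, uniform in the block length, that extracts a partition of the transmitted symbols from an arbitrary code for a family of erasure-and-hashing channels.
- We give an explicit channel on which the lower bound of [1] is $2$ bits, whereas $C(D)\ge 9/4$.

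The undecidable problem in our reduction is due to Bowen, Chapman, Lubotzky and Vidick [9], [10]. Their theorem is the only deep result that we import, and the example does not use it. The converse borrows three known ideas: universal hashing [11], the removal of low-entropy coordinates as in the density-restoring partition of [12], and the Friedgut–Kalai–Naor theorem [13] in the biased form of Filmus [14]. We prove the versions that we need.

*Paper organization:* Section II states the model. Section III gives the main theorem and the reduction. Section IV presents the example, and Section V concludes. The appendices prove the converse.

*Notation convention:* Logarithms are binary, $[n]=\{1,\dots,n\}$, and $z_+=\max\{z,0\}$. For a vector $\ell$ and a set $A$, $\ell(A)=\sum_{u\in A}\ell_u$. The block of a partition $\Pi$ that contains $u$ is $\Pi(u)$. A *$p$-sample* of a finite set contains each element independently with probability $p$.

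## II. System Model

We use the model of [1]. All alphabets are finite. The state sequence $S^n$ is i.i.d. and independent of the message, and the channel $p(y,z|x,s)$ is memoryless. The ComRx decodes from $(Y^n,S^n)$, and the SenRx computes $\hat S^n$ from $Z^n$. The distortion is $\frac1n\sum_i\Pr\{\hat S_i\ne S_i\}$. The function $C(D)$ is the largest rate achievable with vanishing error probability and asymptotic distortion at most $D$. The least achievable distortion is $D_{\min}$.

By [1, Theorem 1] and its proof, for $D>D_{\min}$,

$$C(D)=\sup_n C_n(D),\qquad C_n(D)=\frac1n\max I(X^n;Y^n|S^n),\tag{1}$$

where the maximum is over input distributions and estimators with distortion at most $D$. The superposition bound of [1, Theorem 3] is

$$C_{\rm sp}(D)=\max\ \min\{I(X;Y|S),\ I(X;Y|U,S)+I(U;Z)\},\tag{2}$$

where the maximum is over $P_{UX}$ with $|\mathcal U|\le|\mathcal X|+1$ and estimators $\hat s(U,Z)$ with distortion at most $D$. For degraded channels, $C=C_{\rm sp}$ by [1, Theorem 6].

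An *instance* is a channel with rational probabilities and a uniform state, together with a rational $D>D_{\min}$. A function $F$ of the instance is *approximable from above* if an algorithm, given an instance, lists rational numbers whose infimum is $F$.

A *finite-letter formula* is an expression $\max\{f(P):g_1(P)\le0,\dots,g_j(P)\le 0\}$, where $P$ ranges over a probability simplex. The dimension of the simplex, the continuous functions $f,g_1,\dots,g_j$, and their moduli of continuity must be computable from the instance. This covers the usual expressions built from probabilities and mutual informations with cardinality bounds.

## III. Main Results

**Theorem 1.** *If $F$ is approximable from above, then $|F-C(D)|$ is unbounded over the set of instances.*

**Corollary 1.** *No algorithm computes $C(D)$ within a fixed number of bits. Every finite-letter formula differs from $C(D)$ by an arbitrarily large amount on some instance. This includes $C_k(D)$ and the $k$-letter extension of (2), even when $k$ is a computable function of the instance.*

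*Proof.* The output of an algorithm is approximable from above. For a finite-letter formula, take finer and finer grids in the simplex. On each grid, relax the constraints and increase the objective by the moduli of continuity. The resulting values are upper bounds, and they converge to the maximum by compactness. Theorem 1 applies in both cases. ∎

**Remark 1.** The cardinality bounds matter. Li [15] obtained single-letter descriptions of general capacity regions by quantifying over unbounded auxiliary variables, and Corollary 1 does not exclude such descriptions.

The rest of this section proves Theorem 1.

### A. Representing a reward by Hamming distortion

Take channels $X\to Y$ and $X\to Z'$, a finite set $\mathcal A$ of actions, and a reward $r:\mathcal X\times\mathcal A\to[0,1]$. Let the state $S=(S',S'')$ be uniform on $\mathcal A\times\{\pm1\}$. Generate $Y$ and $Z'$ independently from $X$ alone, and let $Z=(Z',Z'')$, where

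$$\Pr\{Z''=z\mid X,S,Y,Z'\}=\tfrac12\big(1+zS''r(X,S')\big),\qquad z=\pm1.$$

**Lemma 1.** *For this channel, $I(X^n;Y^n|S^n)=I(X^n;Y^n)$, and the signs $Z''_i$ are uniform and independent of $(X^n,Z'^n)$. An estimator $\hat S_i=(\alpha_i,\hat S_i'')$ has distortion at least*

$$1-\frac{1+\frac1n\sum_i\mathbb E\,r(X_i,\alpha_i)}{2|\mathcal A|},\tag{3}$$

*with equality if $\hat S''_i=Z''_i$. The same holds if the estimator also observes an auxiliary variable $U$ as in (2).*

*Proof.* The state is independent of $(X^n,Y^n)$. Averaging over $S''$ makes $Z''$ uniform. By Bayes' rule, the posterior probability of $S_i=(\alpha,s)$ given $(X^n,Z^n)$ is $(1+sZ''_ir(X_i,\alpha))/(2|\mathcal A|)$. Conditioning on $U$ does not change it. ∎

### B. Subgroup tests and partitions

A *test* consists of a finite nonempty set $\Sigma$, a finite subset $\mathcal K$ of the free group on $\Sigma$, and a family $\mathcal G$ of subsets of $\mathcal K$. Given an action of the free group on $[n]$, a point $i$ is *good* if $\{a\in\mathcal K:a\cdot i=i\}\in\mathcal G$, and *bad* otherwise.

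**Theorem 2** ([9], [10]). *An algorithm assigns a test to every Turing machine, with the following properties. If the machine halts, there are finite actions with an arbitrarily small fraction of bad points. Otherwise, there is $\gamma>0$ such that at least a fraction $\gamma$ of the points of every finite action are bad.*

This is shown in the proof of [9, Corollary 7.5], using the main theorem of [10]. There it is stated as a dichotomy between sofic value $1$ and sofic value below $1$. To obtain our form, call a point good when its stabilizer passes every challenge of positive probability.

Fix a test. Let $\mathcal B$ be a ball around the identity $e$ of the free group that contains $\mathcal K\cup\Sigma$, and put $b=|\mathcal B|$. A pair $(i,a)\in[n]\times\mathcal B$ is a *port*, with *time* $i$ and *role* $a$. There are $N=bn$ ports.

Consider a partition $\Pi$ of the ports. A block is *transversal* if it has exactly one port of each role. A time is *regular* if all its ports lie in transversal blocks. For regular $i$, let $\nu_i(a,a')$ be the time of the role-$a'$ port in the block of $(i,a)$. Time $i$ is *accepted* if it is regular and

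1. $\nu_i(sa,s)=\nu_i(a,e)$ whenever $s\in\Sigma$ and $a,sa\in\mathcal B$;
2. $\{a\in\mathcal K:\nu_i(a,e)=\nu_i(e,e)\}\in\mathcal G$.

All other times are *rejected*.

**Lemma 2.** *An action on $[n]$ with $j$ bad points gives a partition into $n$ transversal blocks with $j$ rejected times. Any partition with $j$ rejected times gives an action on $[n]$ with at most $(b+1)j$ bad points.*

*Proof.* Given an action, use the blocks $\{(i,a):a\cdot i=y\}$ for $y\in[n]$. Then $\nu_i(a,a')=a'^{-1}a\cdot i$. Condition 1 always holds, and condition 2 says that $i$ is good.

Conversely, the map $\tau_a(i)=\nu_i(a,e)$ is injective on regular times. Extend each $\tau_s$, $s\in\Sigma$, to a permutation of $[n]$. These permutations define an action. For all but $(b+1)j$ times $i$, time $i$ is accepted and every $\tau_a(i)$ is regular. For such $i$, condition 1 puts $(i,sa)$ and $(\tau_a(i),s)$ in the same block, so $\tau_{sa}(i)=\tau_s(\tau_a(i))$. This relation also gives $\tau_{s^{-1}a}(i)=s^{-1}\cdot\tau_a(i)$ when $s^{-1}a\in\mathcal B$. Induction on word length yields $\tau_a(i)=a\cdot i$, and condition 2 shows that $i$ is good. ∎

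We next write rejection as a polynomial. Let $\mathcal T=\mathcal B^2\times\mathcal B^2$. For a regular time $i$ and $t=(t^1,t^2)\in\mathcal T$, put $\chi_t=\mathbf 1\{\nu_i(t^1)=\nu_i(t^2)\}$. Conditions 1 and 2 are Boolean conditions on $\chi$. Let $\phi$ be the multilinear polynomial that equals $0$ at the vectors in $\{0,1\}^{\mathcal T}$ satisfying them and $1$ at the others. Let $\Phi$ be the larger of $1$ and the maximum of $|\phi|$ on $\{\pm1\}^{\mathcal T}$.

### C. The channel associated with a test

Put $q=10b+1$. Assign the numbers $q^{-1},\dots,q^{-b|\mathcal T|}$ bijectively to the pairs $(a,t)\in\mathcal B\times\mathcal T$, and call them $\rho_{a,t}$. Their sum is at most $0.1$. Let $\rho$ be the smallest of them, and set

$$\theta=2^{-2b|\mathcal T|},\qquad \beta=\frac{\rho\theta}{8\Phi}.$$

For a *label* $\sigma\in\{\pm1\}^{\mathcal T}$, define the length

$$\ell_a(\sigma)=1+\sum_t\rho_{a,t}\sigma_t\in[0.9,1.1].$$

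The channel has two integer parameters: $m\ge b+2$, and a positive multiple $w$ of $1/\rho$. We call $w$ bits one *unit*. Put $\delta=3/(2m)$.

- **Input.** $X=(X_a)_{a\in\mathcal B}$, where $X_a\in\mathbb F_2^{wm}$.
- **ComRx output.** Each $X_a$ is delivered independently with probability $\delta$ and is otherwise erased.
- **SenRx output.** A label $\sigma$ is drawn uniformly. Given $\sigma$, independent uniform binary matrices $G_a$ of size $w\ell_a(\sigma)\times wm$ are drawn. Then $Z'=(\sigma,(G_a,G_aX_a)_a)$. We call $G_aX_a$ the *hash* of $X_a$.
- **Actions.** An action consists of labels $\hat\sigma(a,a')$ for $a,a'\in\mathcal B$ and lists $\mathcal L_a\subseteq\mathbb F_2^{wm}$ such that
$$|\mathcal L_a|\le2^{w(m-\hat\kappa_a)},\qquad \hat\kappa_a=\sum_{a'}\ell_{a'}(\hat\sigma(a,a')).$$
Thus the action claims $\hat\kappa_a$ units of knowledge about $X_a$.
- **Reward.** Put $\hat\chi_t=\hat\sigma_t(t^1)\hat\sigma_t(t^2)$. If $X_a\in\mathcal L_a$ for every $a$, the *payoff* is
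$$\psi=\tfrac34\sum_a\hat\kappa_a-\beta\phi(\hat\chi).$$
Otherwise $\psi=0$. The reward is $r=\psi/b^2\in[0,1]$.

The construction of Section III-A turns these data into a bistatic channel with rational probabilities, computable from the test and $(m,w)$.

In a block of $n$ channel uses, let $\ell_u$ be the hash length of port $u$. Given a partition and a regular time $i$, the *true report* takes $\hat\sigma(a,a')$ to be the label drawn at time $\nu_i(a,a')$. It claims $\hat\kappa_a=\ell(\Pi(i,a))$. Under the true report, the variables $\hat\chi_t$ are independent and have means $\chi_t$. Since $\phi$ is multilinear,

$$\mathbb E\,\phi(\hat\chi)=\mathbf 1\{i\text{ is rejected}\}.\tag{4}$$

### D. A converse for arbitrary codes

The transmitter can give the SenRx one extra unit of knowledge about a port by fixing one unit of its value. This costs the ComRx $\delta$ units. It can instead repeat a value in two ports, so that the hash of each reveals one unit about the other. This costs $m\delta^2=\frac32\delta$ for the pair, or $\frac34\delta$ per port. The next theorem says that no code does substantially better than a combination of these two methods.

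For an estimator, let $\kappa_u$ be its claim at port $u$ if the list contains $X_u$, and let $\kappa_u=0$ otherwise.

**Theorem 3.** *Fix the test and $\eta>0$. There is $m$ such that the following holds for all sufficiently large $w$. For every $n$ and every $P_{X^n}$, there is a partition $\Pi$ of the ports, determined by $X^n$, such that every estimator satisfies*

$$\frac1\delta\Big[\frac32N-\frac1wI(X^n;Y^n)\Big]\ \ge\ \mathbb E\sum_u\Big[\big(\kappa_u-\ell(\Pi(u))\big)_++\tfrac34\big(|\Pi(u)|-1\big)\Big]-\eta N.\tag{5}$$

*Proof.* See Appendix A. ∎

### E. Proof of Theorem 1

Given a Turing machine, take its test from Theorem 2. For each $(m,w)$, define

$$\psi^*=\tfrac34b^2-2b^32^{-w},\qquad D^*=1-\frac{1+\psi^*/b^2}{2|\mathcal A|},\qquad R^*=w\Big[\tfrac32b-\tfrac34\delta b(b-1)\Big].$$

A constant input, singleton lists and all-plus reported labels earn payoff at least $\frac34b(b+\rho)-\beta\Phi>\psi^*$. Hence $D^*>D_{\min}$, and we have an instance.

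**a) If the machine halts, then $C(D^*)\ge R^*$ for all $(m,w)$.**

By Lemma 2, there is a partition into $n$ transversal blocks with at most $2^{-w}n$ rejected times. Send the same uniform value in all ports of a block, independently across blocks. Then

$$\tfrac1nI(X^n;Y^n)=wm\big(1-(1-\delta)^b\big)\ge R^*.$$

The SenRx gives the true report. Its list for a port is the solution set of the hash equations of that block. These equations are linearly dependent with probability at most $2^{-w(m-b-0.1)}\le2^{-w}$, in which case it uses an empty list. By (4), the mean payoff is at least $\frac34b^2-\beta2^{-w}-b^32^{-w}\ge\psi^*$. The claim follows from (1) and (3).

**b) If the machine does not halt, then $R^*-C(D^*)\to\infty$ as $w\to\infty$, for some $m$.**

Apply Theorem 3 with $\eta=\beta\gamma/(2b(b+1))$. Take any input distribution and estimator with distortion at most $D^*$. By (3), the mean payoff is at least $\psi^*$. Condition on $X^n$. The partition is then fixed, and the labels are still independent and uniform. In particular, $\mathbb E\,\ell(\Pi(u))=|\Pi(u)|$.

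Put $z_u=\kappa_u-\ell(\Pi(u))$. With $\psi_i$ the payoff at time $i$, define

$$\Delta_i=\sum_{u\text{ at time }i}\Big[(z_u)_++\tfrac34\ell(\Pi(u))\Big]-\psi_i .$$

Call the action at time $i$ *exact* if all its lists are correct and all its $z_u$ vanish. If all lists are correct, then

$$\Delta_i=\sum_u\big[(z_u)_+-\tfrac34z_u\big]+\beta\phi(\hat\chi)\ge\tfrac14\sum_u|z_u|+\beta\phi(\hat\chi).$$

If some list is wrong, then $\Delta_i\ge\frac34\cdot0.9$. Every $z_u$ is a multiple of $\rho$. Therefore

$$\Delta_i=\beta\phi(\hat\chi)\ \text{ if exact},\qquad \Delta_i\ge\rho/4-\beta\Phi\ge\beta\Phi\ \text{ otherwise}.\tag{6}$$

We will use uniqueness of base-$q$ digits: if $\sum_{j\ge0}d_jq^{-j}=0$ for finitely many integers with $|d_j|<q$, then every $d_j$ is zero.

If $i$ is regular, uniqueness of digits shows that an exact action gives the true report. By (6), $\Delta_i$ is always at least the value of $\beta\phi$ at the true report. Then (4) gives $\mathbb E\Delta_i\ge\beta\mathbf 1\{i\text{ is rejected}\}$.

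If $i$ is not regular, some port of $i$ lies in a nontransversal block $B$. If $|B|>2b$, then $\ell(B)>b+0.1$, so no action is exact. If $|B|\le2b$, then with probability at least $\theta$ all labels at the times of $B$ are all-plus. On this event, if $B$ has $n_a$ ports of role $a$, then

$$\ell(B)=|B|+\sum_{a,t}n_a\rho_{a,t}.$$

Every claim has the form $b+\sum_{a,t}\pm\rho_{a,t}$. Equality would force $n_a=1$ for all $a$, so again no action is exact. Thus (6) gives $\mathbb E\Delta_i\ge\theta\rho/4-\beta\Phi\ge\beta$.

By Theorem 2 and Lemma 2, every partition has at least $\gamma n/(b+1)$ rejected times. Hence $\sum_i\mathbb E\Delta_i\ge\beta\gamma n/(b+1)$. The right side of (5) equals $\sum_i\mathbb E(\psi_i+\Delta_i)-\frac34N-\eta N$, so

$$\frac1nI(X^n;Y^n)\le R^*-w\delta\Big[\frac{\beta\gamma}{2(b+1)}-2b^32^{-w}\Big].$$

This bound is independent of $n$, and (1) proves b).

**c) The reduction.**

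Suppose that $F$ is approximable from above and $|F-C(D)|\le M$ on all instances, for some integer $M$. By a) and b), the machine does not halt if and only if $F<R^*-M$ for some $(m,w)$. We can run the algorithm for $F$ on all these instances in parallel and stop when it lists a number below $R^*-M$. This procedure stops exactly for the machines that do not halt. Running it alongside the machine decides the halting problem, a contradiction. ∎

## IV. An Explicit Example

The gain from repetition is already visible on a small channel. In the construction of Section III-A, let $\mathcal X=\mathbb F_4^3$. The ComRx receives $X$ with probability $1/2$ and an erasure otherwise. The SenRx receives $Z'=(j,X(j))$, where $j$ is a uniformly chosen coordinate. The actions are the $36$ affine planes whose defining equation has three nonzero coefficients. The reward is $1$ if the plane contains $X$ and $0$ otherwise. By (3), $D_{\min}=35/36$, and this distortion requires the plane to contain $X$ almost surely.

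**Theorem 4.** *For this channel, $C_{\rm sp}(D_{\min})=2$ and $C(D_{\min})\ge9/4$.*

*Proof.* Let $(U,X)$ be feasible in (2) at $D_{\min}$. Suppose that two points in the support of $P_{X|U=u}$ agree in two coordinates. They can produce the same output $Z$, so they lie in a common plane with nonzero coefficients and must coincide. Thus, given $U$, any two coordinates determine $X$. Averaging over the three pairs gives $H(X|U)\le\frac23\sum_jH(X(j)|U)$. Therefore

$$I(X;Y|U,S)+I(U;Z)\le\tfrac12H(X|U)+2-\tfrac13\sum_jH(X(j)|U)\le2.$$

The value $2$ is attained by $U=X$ uniform.

Now let $\omega\in\mathbb F_4\setminus\{0,1\}$, let $\mathsf E$ be the $3\times 3$ identity matrix, and let $\mathsf J$ be the all-ones matrix. The matrices $\mathsf M=\mathsf E+\omega\mathsf J$ and $\mathsf M^{-1}=\mathsf E+\omega^2\mathsf J$ have no zero entries. Send pairs $(x,\mathsf Mx)$. The coordinate observed in either channel use gives an allowed plane containing the other input, so the distortion is $D_{\min}$. The ComRx learns the six bits of $x$ unless both uses are erased. Coding over such pairs achieves the rate $\frac12\cdot6\cdot\frac34=\frac94$. ∎

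By compactness, $C_{\rm sp}$ is right-continuous. The strict inequality $C>C_{\rm sp}$ therefore persists on an interval to the right of $D_{\min}$.

## V. Conclusion

Superposition coding is not optimal for general bistatic ISAC channels, and no computable formula can replace it, even up to a constant number of bits. In particular, the multi-letter expression (1) has no computable rate of convergence. The same obstruction applies to the broadcast extension in [1], which contains $C(D)$ as a special case. Computable exact results must therefore restrict the channel or the distortion measure, as those in [1], [3], [4] do. The alphabets in our reduction grow with the Turing machine, and we do not settle whether $C(D)$ can be an uncomputable real number for one fixed instance.

## Appendix A: Proof of Theorem 3

In the appendices, capital letters such as $A$, $I$ and $W$ also denote subsets of $[N]$. Put $c=3/2=m\delta$, and let $Q$ be a $\delta$-sample.

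A nondecreasing set function $h$ with $h(\emptyset)=0$ is an *$\epsilon$-polymatroid* if, for all $A,B\subseteq[N]$,

$$h(A\cup B)+h(A\cap B)\le h(A)+h(B)+\epsilon N,\qquad h(A)\le m|A|+\epsilon N.\tag{7}$$

Define

$$L(h)=\mathbb E\big[m|Q|-h(Q)\big],\qquad h_\ell(I)=\min_{A\supseteq I}\big[h(A)-\ell(A)\big].$$

**Lemma 3.** *Fix $\bar\kappa\ge1$ and $\eta>0$. For every sufficiently large $m$, there is $\epsilon>0$ with the following property, for all $N$. Every $\epsilon$-polymatroid $h$ admits a partition $\Pi$ into blocks of size at most $m$ such that, whenever $\ell\in[0,1.1]^N$ and $\kappa\in[0,\bar\kappa]^N$ satisfy*

$$h_\ell(I)-h_\ell(\emptyset)\le m|I|-\kappa(I)+\epsilon N\quad\text{for all }I,\tag{8}$$

*we have*

$$L(h)/\delta\ge\sum_u\Big[\big(\kappa_u-\ell(\Pi(u))\big)_++\tfrac34\big(|\Pi(u)|-1\big)\Big]-\eta N.\tag{9}$$

Lemma 3 is proved in Appendix C. Apply it with $\bar\kappa=b+1$ and with $\eta/2$ in place of $\eta$.

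Write $X=(X_u)_{u\in[N]}$ for the whole input, and define

$$h^x(A)=-\tfrac1w\log\Pr\{X_A=x_A\}.$$

The delivered ports form a $\delta$-sample, so $\mathbb E\,L(h^X)=cN-I(X^n;Y^n)/w$. Let $\Pi$ be the partition of Lemma 3 when $h^X$ is an $\epsilon$-polymatroid, and the partition into singletons otherwise. We show that (7) and (8) hold with high probability.

For discrete random variables $V,V'$ and any conditional sub-probability $\tilde P$, summing over the exceptional outcomes gives

$$\Pr\{P(V|V')<2^{-\tau}\tilde P(V|V')\}\le2^{-\tau}.\tag{10}$$

Take $\tau=\sqrt w\,N$. Comparing $P(X_{B\setminus A}|X_A)$ with $P(X_{B\setminus A}|X_{A\cap B})$ gives the first inequality in (7), with error $\tau/w$. Comparing $P(X_A)$ with the uniform distribution gives the second.

Let $\Omega$ consist of all labels, matrices and signs $Z''_i$. It is independent of $X$. Given $X=x$ and $\Omega$, let $P_I$ be the probability that a fresh copy $X'$ of $X$ agrees with $x$ on $I$ and has the same hashes at all ports. We need three bounds.

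First, two distinct values at port $u$ have equal hashes with probability $2^{-w\ell_u}$. Averaging over the matrices, with $x$ and the labels fixed, gives

$$\mathbb E\,P_I\le\sum_{A\supseteq I}2^{-wh^x(A)-w\ell([N]\setminus A)}\le 2^N2^{-w(h^x_\ell(I)+\ell([N]))}.$$

By Markov's inequality, except with probability $2^{-\tau}$,

$$-\tfrac1w\log P_I\ge h^x_\ell(I)+\ell([N])-(N+\tau)/w.$$

Second, for each $A$, apply (10) to the hashes outside $A$ given $(X_A,\Omega)$, with $\tilde P$ uniform. This gives

$$-\tfrac1w\log P_\emptyset\le h^x(A)+\ell([N]\setminus A)+\tau/w.$$

Third, $P_I/P_\emptyset$ is the posterior probability of $x_I$ given $Z^n$. Apply (10) with

$$\tilde P(x_I|Z^n)=\prod_{u\in I}\tfrac12\Big(2^{-wm}+2^{-w(m-\hat\kappa_u)}\mathbf 1\{x_u\in\mathcal L_u\}\Big).$$

This gives

$$-\tfrac1w\log(P_I/P_\emptyset)\le m|I|-\kappa(I)+(N+\tau)/w.$$

Together the three bounds imply (8) with $\epsilon=5/\sqrt w$. There are at most $5\cdot4^N$ exceptional events in all. Thus, for large $w$, (7) and (8) hold except with probability at most $20\cdot2^{-\sqrt w}$, uniformly in $N$.

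The sum in (9) never exceeds $(b+1+m)N$. Integrating the tail bound (10) shows that the negative part of $L(h^X)$ has expectation at most $2/w$. Taking expectations in (9) therefore proves (5) for large $w$. ∎

## Appendix B: Nearly Additive Boolean Functions

The next lemma is a version of the biased Friedgut–Kalai–Naor theorem [13], [14].

**Lemma 4.** *Let $I,I'$ be independent $p$-samples, with $p'=2p-p^2\le1/2$. Let $F,f$ be $\{0,1\}$-valued set functions, and write $F$ for $F(I\cup I')$. Suppose that $\mu=\mathbb EF\le1/20$. Put*

$$\Delta=\mathbb E\big(F-f(I)-f(I')\big)^2,\qquad a_u=\mathbb E[F\mid u\in I\cup I']-\mathbb E[F\mid u\notin I\cup I'],$$

*and let $T=\{u:a_u>1/2\}$. Then $|T|\le8\mu/p'$, and*

$$\Pr\{F\ne|T\cap(I\cup I')|\}\le50\Delta,\qquad \Pr\{f(I)\ne|T\cap I|\}\le50\Delta.$$

*Proof.* Let $\xi_u=\mathbf 1\{u\in I\cup I'\}$ and $\sigma^2=p'(1-p')$. Expand $F$ in the orthonormal basis of products of the variables $(\xi_u-p')/\sigma$. Its affine part is $\Lambda=\mu+\sum_ua_u(\xi_u-p')$. Put $W=\mathbb E(F-\Lambda)^2$.

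Conditional expectation given $I$ preserves orthogonality of the basis functions. It multiplies the squared norm of a degree-$j$ function by $((1-p)/(2-p))^j\le2^{-j}$. Since $I$ and $I'$ are independent,

$$\Delta\ge\operatorname{Var}F-2\operatorname{Var}\mathbb E[F|I]\ge W/2.$$

We have $\sigma^2\sum_ua_u^2\le\mu$, which gives the bound on $|T|$. Also $-2\mu\le a_u\le1$. Hence $b_u=a_u-\mathbf 1\{u\in T\}$ lies in $[-\frac12,\frac12]$, and $V=\sigma^2\sum_ub_u^2\le\mu$. Since $F$ is an integer,

$$1-2\pi^2W\le\big|\mathbb E\,e^{2\pi\mathrm i\Lambda}\big|=\prod_u\big(1-4\sigma^2\sin^2\pi b_u\big)^{1/2}\le e^{-8V}\le1-4V.$$

Thus $V\le5W$. The integer variable $H=F-|T\cap(I\cup I')|$ has variance $W+V\le12\Delta$. Moreover, $\Pr\{H\ne0\}\le\mu+p'|T|\le1/2$. Since $\operatorname{Var}H\ge\Pr\{H=0\}\Pr\{H\ne0\}$, we obtain $\Pr\{H\ne0\}\le24\Delta$.

For the last claim, assume $\Delta\le1/50$. The event that $f(I')=0$ and $T\cap I'=\emptyset$ is independent of $I$ and has probability at least $1-(\mu+\Delta)-8\mu\ge1/2$. On this event, $f(I)\ne|T\cap I|$ implies $H\ne0$ or $F\ne f(I)+f(I')$. Its probability is therefore at most $2(24\Delta+\Delta)$. ∎

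## Appendix C: Proof of Lemma 3

We first find a scale at which the ports nearly determined by a random sample are described by a graph of bounded degree. We then bound $L(h)$ in terms of this graph.

**a) Conventions.** If $L(h)\ge\bar\kappa\delta N$, the partition into singletons satisfies (9). Assume otherwise, and fix an integer $K\ge3600\bar\kappa^2/\eta$.

The symbols $O(\cdot)$ and $o(\cdot)$ refer to $m\to\infty$ and depend only on $K$ and $\bar\kappa$. We write $x\lesssim y$ if $x\le y+M\epsilon N$ for some $M$ depending only on $m,K,\bar\kappa$. We choose $\epsilon$ last, so that each of these finitely many error terms is at most $2^{-6m}N$. By (7), $h(A\cup B)\lesssim h(A)+m|B|$.

For $5\le k\le2m+1$, define

$$1-p_k=(1-\delta)^{2^{-k}},\qquad\lambda_k=1.2+0.1/k.$$

Then $2^{-k}\delta\le p_k\le2^{1-k}\delta$, and the union of two independent $p_k$-samples is a $p_{k-1}$-sample. Let the *closure* $\Gamma_k(I)$ be a minimizer of $h(A)-\lambda_k|A|$ over $A\supseteq I$, with ties broken by a fixed rule.

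**b) Closures.** Suppose that $A$ minimizes $h(A)-\ell(A)$ over $A\supseteq I$, for some nonnegative weights $\ell$. Apply (7) to $A$ and $W\cup I$, and compare $A$ with $A\cap(W\cup I)$. For every $W$, this gives

$$h(W\cup A)\lesssim h(W\cup I)+\ell(A\setminus W).\tag{11}$$

If $W=\Gamma_k(I')$, minimality also gives $h(W\cup A)\ge h(W)+\lambda_k|A\setminus W|$. Hence, if all weights are at most $\lambda_{k+1}$,

$$|I\setminus\Gamma_k(I')|\lesssim0\quad\Longrightarrow\quad|A\setminus\Gamma_k(I')|\lesssim0.\tag{12}$$

This applies to $A=\Gamma_{k+1}(I)$ and to any minimizer defining $h_\ell(I)$ in Lemma 3.

**c) Choice of a scale.** Let $f^k_v(I)=\mathbf 1\{v\in\Gamma_k(I)\}$, and let $\mu^k_v$ be its mean on a $p_k$-sample. Put

$$d_v^k=\min\{\mu_v^k/p_k,K\},\qquad s_k=\sum_vd_v^k.$$

Write $Q=I\cup Q'$, where $I$ is a $p_5$-sample and $Q'$ is an independent sample of density at least $15\delta/16$. Then

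$$h(Q)\lesssim m|I|+\lambda_5|\Gamma_5(I)\setminus I|+m|Q'\setminus\Gamma_5(I)|.$$

Since $15c/16-\lambda_5>1/6$, it follows that $\mathbb E|\Gamma_5(I)\setminus I|\lesssim6L(h)<6\bar\kappa\delta N$. Thus $s_5\le193\bar\kappa N+o(N)$.

For independent $p_k$-samples $I,I'$, let

$$\zeta_v^k=\Pr\big\{v\in\big(\Gamma_k(I)\cup\Gamma_k(I')\big)\setminus\Gamma_{k-1}(I\cup I')\big\}.$$

By (12), $\sum_v\zeta_v^k\lesssim0$. From $\mu_v^{k-1}\ge2\mu_v^k-(\mu_v^k)^2-\zeta_v^k$ we obtain

$$d_v^{k-1}\ge d_v^k-K^2p_k-\zeta_v^k/p_k.$$

Summing shows that $s_k\le200\bar\kappa N$ for all $5\le k\le 2m$, when $m$ is large. By telescoping, some $k\in(m,2m]$ satisfies $s_{k-1}-s_k\le200\bar\kappa N/m$.

Fix this $k$. Write $p=p_k$, $p'=p_{k-1}$, $\Gamma=\Gamma_k$ and $\Gamma'=\Gamma_{k-1}$. Note that $p=o(\delta^2)$ and $2^{-6m}=o(p^2)$. Define the exceptional set $J=\{v:d_v^{k-1}=K\}$. Then $|J|\le200\bar\kappa N/K$, and

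$$\sum_{v\notin J}(\mu_v^{k-1}-2\mu_v^k)\le2p\sum_{v\notin J}(d_v^{k-1}-d_v^k)\le2p(s_{k-1}-s_k)\le400\bar\kappa pN/m.\tag{13}$$

**d) The graph.** For $v\notin J$, let

$$H_v=f_v^{k-1}(I\cup I')-f_v^k(I)-f_v^k(I').$$

It takes values in $\{-2,-1,0,1\}$, so $H_v^2\le H_v+6\cdot\mathbf 1\{H_v<0\}$. Moreover, $\Pr\{H_v<0\}\le\zeta_v^k+(\mu_v^k)^2$ and $\mu_v^k\le2Kp+\zeta_v^k$. With $e_v=50\,\mathbb EH_v^2$, (13) gives

$$\sum_{v\notin J}e_v=o(pN).$$

Apply Lemma 4 to $f_v^{k-1}$ and $f_v^k$. It yields a set $T_v$ with $|T_v|\le8d_v^{k-1}\le8K$. We have $v\in T_v$, because a closure contains its argument and $\mu_v^{k-1}$ is small. Define

$$\mathcal N(u)=\{v\notin J:u\in T_v\},\qquad\mathcal N(I)=\bigcup_{u\in I}\mathcal N(u).$$

Then $\sum_u|\mathcal N(u)|\le1600\bar\kappa N$. For a $p$-sample $I$, a $p'$-sample $\tilde I$, and $v\notin J$,

$$\Pr\{v\in\Gamma(I)\,\triangle\,\mathcal N(I)\}\le e_v,\qquad\Pr\{v\in\Gamma'(\tilde I)\,\triangle\,\mathcal N(\tilde I)\}\le e_v.\tag{14}$$

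We also need, for every fixed set $U$,

$$\mathbb E\big|\Gamma(I\cap U)\setminus\big(J\cup\mathcal N(I\cap U)\big)\big|=o(pN).\tag{15}$$

To prove it, take independent $p$-samples $B,B'$ and form the $p'$-sample $\tilde I=(I\cap U)\cup(B\setminus U)\cup B'$. Independently of $I$, the set $B\cup B'$ misses $T_v$ with probability at least $1/2$. When it does, a port $v$ counted in (15) lies in $\Gamma'(\tilde I)\setminus\mathcal N(\tilde I)$ or in $\Gamma(I\cap U)\setminus\Gamma'(\tilde I)$. Now use (14) and (12).

**e) The partition.** Let $G_0=\{u\notin J:|\mathcal N(u)|\le K\}$. Call a triple $(u,v,z)$ in $G_0$ *open* if $v\in\mathcal N(u)$ and $z\in\mathcal N(v)$, but $z\notin\mathcal N(u)$. We show that there are $o(N)$ open triples.

Take independent $p$-samples $I,I',B$, and put

$$I''=(I'\cap\Gamma(I))\cup(B\setminus\Gamma(I)).$$

This is a $p$-sample independent of $I$. Two applications of (12) give $|\Gamma(I'')\setminus\Gamma'(I\cup B)|\lesssim0$.

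For an open triple, the event $\{u\in I,\ v\in I'\}$ has probability $p^2$. By (14) and independence, it is covered by the following four events:

- $u\in I$, $v\in I'$ and $v\notin\Gamma(I)$, with probability at most $pe_v$;
- $u\in I$, $v\in I''$ and $z\notin\Gamma(I'')$, with probability at most $pe_z$;
- $u\in I$, $v\in I'$ and $z\in\Gamma'(I\cup B)$, with probability at most $p(e_z+16Kp^2)$, since $u\notin T_z$;
- $z\in\Gamma(I'')\setminus\Gamma'(I\cup B)$.

Each port belongs to $O(1)$ open triples. Summing over them shows that their number, multiplied by $p^2(1-16Kp)$, is $o(p^2N)$, as claimed.

Obtain $G$ from $G_0$ by deleting the first entry of every open triple. Then

$$N-|G|\le1800\bar\kappa N/K+o(N).\tag{16}$$

On $G$, the relation "$v\in\mathcal N(u)$ and $u\in\mathcal N(v)$" is an equivalence relation. Let $\Pi$ consist of its classes and of singletons outside $G$. This partition depends only on $h$, and its blocks have size at most $K\le m$.

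Let $\mathcal E$ be the set of directed edges $(u,v)$ with *tail* $u\in G$ and *head* $v\in\mathcal N(u)\setminus\{u\}$, keeping only one edge from each opposite pair. All degrees are $O(1)$, no edge meets $J$, and

$$|\mathcal E|=\sum_{u\in G}\Big[|\mathcal N(u)\setminus\Pi(u)|+\tfrac12\big(|\Pi(u)|-1\big)\Big].\tag{17}$$

**f) Removing the exceptional ports.** Define

$$g(I)=\min_{A\subseteq J}\big[h(I\cup A)-c|A|\big],\qquad Q_0=Q\setminus J.$$

A minimizer $A$ for $Q_0$ is independent of $Q\cap J$, and $h(Q)\lesssim g(Q_0)+c|A|+m|Q\cap(J\setminus A)|$. The last two terms have total mean $c|J|=\mathbb E\,m|Q\cap J|$. Therefore

$$L(h)\gtrsim\mathbb E\big[m|Q_0|-g(Q_0)\big].\tag{18}$$

The function $g$ is nondecreasing and $g(\emptyset)\le0$. It also satisfies

$$g(I\cup I')+g(\emptyset)\lesssim g(I)+g(I'),\qquad g(I\cup I')\lesssim g(I)+m|I'|,\tag{19}$$

$$g\big(W\cup(\Gamma(I)\setminus J)\big)\lesssim g(W)+c|\Gamma(I)\setminus(J\cup W)|\quad\text{if }I\subseteq W,\tag{20}$$

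$$g(I')-g(\emptyset)\lesssim m|I'|-\kappa(I')+\ell(\Gamma(I)\setminus J)\quad\text{if }I'\subseteq I.\tag{21}$$

The first part of (19) follows from (7) by taking the union and intersection of two minimizers, and the second part is immediate. For (20), add $\Gamma(I)\cap J$ to a minimizer for $W$, and use (11) with $\lambda_k\le c$.

For (21), let $A_0$ attain $g(\emptyset)$ and let $A_1$ attain $h_\ell(I')$. Use $A_0\cup(A_1\cap J)$ as a candidate for $g(I')$, and $A_0\cap A_1$ as a candidate for $h_\ell(\emptyset)$. Since $\ell_u\le c$,

$$\begin{aligned}g(I')+h_\ell(\emptyset)&\le h(A_0\cup A_1)+h(A_0\cap A_1)-c|A_0|-\ell(A_1\cap J)\\&\lesssim g(\emptyset)+h_\ell(I')+\ell(A_1\setminus J).\end{aligned}$$

Now (8) and (12) give (21).

**g) The contribution of the edges.** Write $Q=I_1\cup\dots\cup I_t$, where $t=2^k$ and the $I_j$ are independent $p$-samples. Then $tp=\delta(1+o(1))$. Let $V_0$ and $V_1$ be the sets of tails and heads of edges with both ends in $Q$. Since degrees are bounded and there are no opposite edges,

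$$\mathbb E|V_1|=\delta^2|\mathcal E|-O(\delta^3N),\qquad\mathbb E|V_0|=O(\delta^2N),\qquad\mathbb E|V_0\cap V_1|=O(\delta^3N).\tag{22}$$

Put $W=Q_0\setminus V_1$. We claim that

$$\mathbb E\,g(Q_0)\le\mathbb E\,g(W)+o(\delta N).\tag{23}$$

Let $Q_j=\bigcup_{i\ne j}I_i$, and let $U_j$ be the set of tails of edges whose head lies in $Q_j$. Take a further independent $p$-sample $B$, and define

$$I^{(j)}=(I_j\cap U_j)\cup(B\setminus U_j),\qquad A^*=\bigcup_j\Gamma(I^{(j)})\setminus J.$$

Each $I^{(j)}$ is a $p$-sample independent of $Q_j$ and is contained in $V_0\cup B$. By (14) and (22),

$$\mathbb E|A^*|\le K\,\mathbb E|V_0|+\mathbb E|\mathcal N(B)|+t\sum_ve_v=o(\delta N).$$

Suppose that $v\in V_1\setminus A^*$. Either both ends of an edge into $v$ lie in the same $I_j$, or, for some $j$, we have $v\in Q_j$ and $v\in\mathcal N(I^{(j)})\setminus\Gamma(I^{(j)})$. By (14) and independence,

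$$\mathbb E|V_1\setminus A^*|\le tp^2|\mathcal E|+t\delta\sum_ve_v=o(\delta^2N).$$

Applying (19), and then (20) once for each $j$, gives

$$g(Q_0)\lesssim g(W)+m|V_0\cap V_1|+m|B|+c|A^*|+m|V_1\setminus A^*|.$$

Each of the last four terms has mean $o(\delta N)$. This proves (23).

**h) The contribution of the claims.** Let $U=\{u\in G:\kappa_u>\ell(\mathcal N(u))\}$. Split $W\cap U$ into disjoint sets $W_j\subseteq I_j\cap U$. By (19), (21) and $g(\emptyset)\le0$,

$$g(W)\lesssim m|W|-\kappa(W\cap U)+\sum_j\ell\big(\Gamma(I_j\cap U)\setminus J\big).$$

By (22), $\mathbb E\,\kappa(W\cap U)\ge\delta\kappa(U)-o(\delta N)$. By (15), the last sum has mean at most $\delta\sum_{u\in U}\ell(\mathcal N(u))+o(\delta N)$. Combining these estimates with (18), (22) and (23) yields

$$L(h)/\delta\ge c|\mathcal E|+\sum_{u\in G}\big(\kappa_u-\ell(\mathcal N(u))\big)_+-o(N).$$

For $u\in G$,

$$\big(\kappa_u-\ell(\Pi(u))\big)_+\le\big(\kappa_u-\ell(\mathcal N(u))\big)_++c|\mathcal N(u)\setminus\Pi(u)|.$$

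Using (17), we obtain (9) with the sum restricted to $G$ and with error $o(N)$. By (16) and the choice of $K$, the ports outside $G$ contribute at most $\eta N/2+o(N)$ to the sum. This proves Lemma 3 for large $m$. ∎

## References

[1] T. Jiao, K. Wan, Z. Wei, Y. Geng, Y. Li, Z. Yang, and G. Caire, "Information-theoretic limits of bistatic integrated sensing and communication," arXiv:2306.06648.

[2] M. Ahmadipour, M. Kobayashi, M. Wigger, and G. Caire, "An information-theoretic approach to joint sensing and communication," *IEEE Trans. Inf. Theory*, 2024.

[3] J. Chen, L. Yu, Y. Li, W. Shi, Y. Ge, and W. Tong, "On the fundamental limits of integrated sensing and communications under logarithmic loss," arXiv:2502.08502.

[4] D. Peng, L. Yu, P. Chen, and J. Chen, "On the fundamental limits of bistatic ISAC over vector channels," arXiv:2610.36351.

[5] M. Huang, Y. Liu, and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869.

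[6] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," *Nature Commun.*, 2018.

[7] M. Agarwal, "Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels," preprint, 2018.

[8] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, 2023.

[9] L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick, "The Aldous–Lyons conjecture I: Subgroup tests," arXiv:2408.00110.

[10] L. Bowen, M. Chapman, and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[11] J. L. Carter and M. N. Wegman, "Universal classes of hash functions," *J. Comput. Syst. Sci.*, 1979.

[12] M. Göös, T. Pitassi, and T. Watson, "Query-to-communication lifting for BPP," in *Proc. IEEE FOCS*, 2017.

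[13] E. Friedgut, G. Kalai, and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, 2002.

[14] Y. Filmus, "Friedgut–Kalai–Naor theorem for slices of the Boolean cube," arXiv:1410.7834.

[15] C. T. Li, "First-order theory of probabilistic independence and single-letter characterizations of capacity regions," arXiv:2108.07324.
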